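\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\de}{\delta}
\newcommand{\di}{\partial_{\infty}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\mesh}{\operatorname{mesh}}
\newcommand{\asdim}{\operatorname{asdim}}
\newcommand{\cdim}{\operatorname{cdim}}

\begin{document}

\title{Asymptotic dimension of a visual hyperbolic space\\
via an explicit covering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Buyalo's inequality
$\asdim X\le\cdim\di X+1$ for an arbitrary visual Gromov hyperbolic
space $X$. The required covering of $X$ is written down explicitly in
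terms of colored coverings of the boundary, and its properties are
checked directly from the definitions.
\end{abstract}

\section{Introduction}

Gromov's asymptotic dimension \cite{Gr} measures the multiplicity
needed to cover a metric space by uniformly bounded sets with a large
Lebesgue number. For hyperbolic spaces, Buyalo bounded it in terms of a
small scale invariant of the boundary at infinity, the capacity
dimension. Our aim is a short, self-contained proof of his result
\cite[Theorem~1.1]{Bu1}.

\begin{thm}\label{thm:main}
If a Gromov hyperbolic space $X$ is visual and $\di X$ is equipped with
any visual metric, then
$$\asdim X\le\cdim\di X+1.$$
\end{thm}

The space $X$ need not be geodesic or proper. For
$n=\cdim\di X<\infty$ and every sufficiently large $R$, we exhibit a
covering of $X$ with Lebesgue number $R$, multiplicity at most $n+2$
and mesh at most $(4n+13)R$.

Coverings of the boundary easily give coverings of multiplicity $n+1$
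of the annuli around a base point. Where two annuli meet, the
multiplicity may double, cf.~\cite{Ro}, and the problem is to obtain
$n+2$ instead of $2n+2$. We know of three earlier solutions. In
\cite{Bu1}, one passes to a hyperbolic cone, maps its spheres to nerves,
and joins these maps by Lipschitz homotopies and simplicial mapping
cylinders, following Bell and Dranishnikov \cite{BD1}. In \cite{Bu2},
the space is embedded into a product of $n+1$ trees, after an infinite
sequence of modifications of the boundary coverings. Recently,
Metaftsis and Tselekidis \cite[Theorems~2, 4 and~5]{MT} treated proper
geodesic spaces by estimating the dimension of spheres and applying the
Hurewicz type theorem of \cite{BD2} to the distance function. On that
route the problem is solved inside the Hurewicz theorem, whose proof
was simplified in \cite{BDLM} and, for real valued functions, by
J{\o}rgensen and Lang \cite[Theorem~1]{JL}. The latter proof adds a
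color so that each point of an odd annulus is covered twice, intersects
the result with a colored covering of an interval, and absorbs the sets
obtained into coverings of the even annuli taken at a larger scale.

We replace these constructions by a single operation, applied in the
same way in all annuli to unmodified boundary coverings. Each member
$V$ of such a covering defines a column crossing an annulus. We cut the
column in two at a height given by the color of $V$, and attach the
lower piece to the upper piece of a column beneath it. Since columns of
one color are disjoint, at most one of the columns through a point is
cut there. Thus the multiplicity grows only by one.

The ingredients have the following origins. The polar coordinates on $X$
come from \cite{BoS} and \cite[Sect.~6]{Bu1}, and the sequence of
inscribed coverings from \cite[Sect.~5]{Bu1}. Cutting different colors
at different heights occurs in \cite{JL}, as a case of the Kolmogorov
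trick of \cite{BDLM}. Our covering is a set-theoretic version of the
mapping cylinder of \cite{BD1} and \cite{Bu1}, see
Remark~\ref{rem:cylinder}. What we add is the observation that the
colors allow one to write it down directly in $X$, with no homotopies
to estimate and no maps to glue.

The paper is arranged as follows. Sect.~\ref{sect:prelim} and
Sect.~\ref{sect:cdim} recall the two dimensions. In
Sect.~\ref{sect:hyp} we express the hypotheses in terms of Gromov
products, and then construct the covering in Sect.~\ref{subsect:proof}.
The proof does not rely on any of the cited results.

\section{Preliminaries}\label{sect:prelim}

\subsection{Coverings}

We write $|xy|$ for the distance between points of a metric space.
Coverings are indexed families of subsets, not necessarily open. The
{\em mesh} of a covering is the supremum of the diameters of its
members, and its {\em multiplicity} is the largest number of members
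containing one point. We call $R>0$ a {\em Lebesgue number} of a
covering if every set of diameter at most $R$ lies in some member. A
covering is {\em $m$-colored} if each member is assigned one of the
colors $1,\dots,m$ so that different members of the same color are
disjoint.

\subsection{Asymptotic dimension}

A {\em uniform polyhedron} is a simplicial complex realized in a
Hilbert space with orthonormal vertices and given the induced metric.
As in \cite{Bu1}, the inequality $\asdim X\le m$ means that for each
$\lambda>0$ some $\lambda$-Lipschitz map of $X$ to a uniform polyhedron
of dimension at most $m$ has uniformly bounded preimages of simplices.
The next lemma is one half of the standard equivalence with the
definition by coverings \cite[\S1]{BD1}. We include it for completeness.

\begin{lem}\label{lem:asdim}
If for all large $R$ the space $X$ has a covering $\cW$ with finite
mesh, multiplicity at most $N$ and Lebesgue number $R$, then
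$\asdim X\le N-1$.
\end{lem}

\begin{proof}
The function $q_W(x)=\min\{R/2,\dist(x,X\setminus W)\}$ is
$1$-Lipschitz and vanishes outside $W$. The vectors
$q(x)=(q_W(x))_{W\in\cW}$ therefore satisfy
$\|q(x)-q(y)\|_1\le2N|xy|$, and $\|q(x)\|_1\ge R/2$ because the ball of
radius $R/2$ about $x$ lies in a member. Hence $p=q/\|q\|_1$ satisfies
$$\|p(x)-p(y)\|_2\le\|p(x)-p(y)\|_1
 \le\frac{2\|q(x)-q(y)\|_1}{\|q(x)\|_1}\le\frac{8N}{R}|xy|.$$
It maps $X$ to the nerve of $\cW$, a uniform polyhedron of dimension at
most $N-1$. The preimage of a simplex lies in a union of members with a
common point, so its diameter is at most $2\mesh\cW$.
\end{proof}

\section{Capacity dimension}\label{sect:cdim}

The {\em capacity dimension} $\cdim Z$ of a metric space $Z$ is the
infimum of the integers $n\ge0$ for which the following holds with some
constant $c>0$:
\begin{itemize}
\item[$(*)$] for all sufficiently small $\tau>0$, the space $Z$ has an
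open $(n+1)$-colored covering with mesh at most $\tau$ and Lebesgue
number $c\tau$.
\end{itemize}
This is the first definition of \cite[Sect.~3]{Bu1}, in the form given
in \cite[Sect.~2.2]{Bu2}. Those papers use a Lebesgue number $L(\cU)$
measured by balls and truncated by the mesh. Every positive number
smaller than $L(\cU)$ is a Lebesgue number in our sense. So their
condition implies $(*)$, which is all we use. The other two definitions
of \cite{Bu1} are not needed, but see Remark~\ref{rem:defs}.

\section{Hyperbolic spaces}\label{sect:hyp}

\subsection{Gromov products and visual spaces}

Given a base point $o$ of a metric space $X$, we write $|x|=|xo|$ and
$$(x|y)=\tfrac12\bigl(|x|+|y|-|xy|\bigr),
 \qquad\text{so that}\qquad 0\le(x|y)\le\min\{|x|,|y|\}.$$
The space is {\em hyperbolic} if there is $\de\ge0$ such that
\begin{equation}\label{eq:delta}
 (u|w)\ge\min\{(u|v),(v|w)\}-\de
\end{equation}
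for all $u,v,w\in X$. Points of $\di X$ are represented by sequences
$\{x_i\}$ with $(x_i|x_j)\to\infty$ as $i,j\to\infty$, two sequences
giving the same point when $(x_i|y_i)\to\infty$. Points of $X$ are
represented by constant sequences. For $u,v\in X\cup\di X$ one puts
$(u|v)=\inf\liminf_i(u_i|v_i)$, with the infimum over all
representatives. Taking lower limits shows that \eqref{eq:delta} holds
on $X\cup\di X$.

A metric $d$ on $\di X$ is {\em visual} if, for some $a>1$ and
$c_1,c_2>0$,
$$c_1a^{-(\xi|\eta)}\le d(\xi,\eta)\le c_2a^{-(\xi|\eta)}
 \qquad\text{for all }\xi,\eta\in\di X.$$
The space $X$ is {\em visual} if there are $D>0$ and a map
$\pi:X\to\di X$ with
$$(x|\pi x)\ge|x|-D\qquad\text{for all }x\in X.$$
Moving the base point by a distance $r$ changes all Gromov products by
at most $r$. After adjusting the constants, we may therefore use one
base point in all these conditions. From now on $X$ is a visual
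hyperbolic space, and $o$, $d$, $\pi$ and the constants are fixed.

Applying \eqref{eq:delta} twice along each of the chains
$\pi x,x,y,\pi y$ and $x,\pi x,\pi y,y$, we obtain for all $x,y\in X$
\begin{align}
 (\pi x|\pi y)&\ge(x|y)-D-2\de,\label{eq:out}\\
 (x|y)&\ge\min\{|x|,|y|,(\pi x|\pi y)\}-D-2\de.\label{eq:in}
\end{align}

\subsection{Coverings of the boundary}

We call a subset of $\di X$ {\em $t$-small} if $(\xi|\eta)\ge t$ for
all its points $\xi,\eta$. In these terms, $(*)$ reads as follows.

\begin{lem}\label{lem:boundary}
Let $n=\cdim\di X<\infty$. There is a constant $C$ such that for each
$t\in\R$ the boundary has an $(n+1)$-colored covering by $(t-C)$-small
sets for which every $t$-small set lies in some member.
\end{lem}

\begin{proof}
For all $t$ larger than some $t_0$, take the covering given by $(*)$ for
$\tau=c_2a^{-t}/c$. A $t$-small set has diameter at most $c\tau$, so it
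lies in a member. Points $\xi,\eta$ of one member satisfy
$c_1a^{-(\xi|\eta)}\le\tau$, that is,
$(\xi|\eta)\ge t-\log_a\frac{c_2}{cc_1}$. For $t\le t_0$, take the
covering by the single set $\di X$, which is $0$-small. Then
$C=\max\{t_0,\log_a\frac{c_2}{cc_1}\}$ works in both cases.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsect:proof}

We may assume that $n=\cdim\di X$ is finite. Put $N=n+2$ and take any
$R\ge\max\{C,2D+4\de\}$, so that the error $D+2\de$ in \eqref{eq:out}
and \eqref{eq:in} is at most $R/2$. For $k\in\Z$, let $\cU_k$ be the
covering given by Lemma~\ref{lem:boundary} for $t=(kN-1)R$. Then
\begin{itemize}
\item[(i)] every $(kN-1)R$-small set lies in a member of $\cU_k$;
\item[(ii)] every member of $\cU_k$ is $(kN-2)R$-small.
\end{itemize}
We regard members of different coverings $\cU_k$ as different, even if
they coincide as sets. By (ii) for $k+1$ and (i) for $k$, each
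$V\in\cU_{k+1}$ lies in a member of $\cU_k$. We choose one and denote it
by $\rho(V)$.

Let $\ell(x)=\lfloor|x|/R\rfloor$ be the {\em level} of $x\in X$. Each
$V\in\cU_k$, of color $i\in\{1,\dots,N-1\}$, defines two {\em pieces}
\begin{align*}
 V^-&=\{x\in X:\ \pi x\in V,\ \ 0\le\ell(x)-kN\le i\},\\
 V^+&=\{x\in X:\ \pi x\in V,\ \ i\le\ell(x)-kN\le N\}.
\end{align*}
Our covering $\cW$ consists of the sets
$$W_U=U^+\cup\bigcup_{\rho(V)=U}V^-,\qquad U\in\cU_k,\ k\in\Z.$$
Every piece is used in exactly one of these unions, and
$\pi(W_U)\subset U$.

\medskip\noindent
{\em The multiplicity is at most $N$.}
Let $\ell(x)=kN+j$ with $0\le j<N$. If $j=0$, then $x$ can lie only in
pieces $U^+$ with $U\in\cU_{k-1}$ and $V^-$ with $V\in\cU_k$. Hence
$x\in W_U$ implies $\pi x\in U\in\cU_{k-1}$, and there are at most
$N-1$ such $U$. If $j>0$, then $x$ can lie only in pieces $V^\pm$ with
$\pi x\in V\in\cU_k$. There is at most one such $V$ of each of the
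$N-1$ colors, and $x$ lies in both $V^-$ and $V^+$ only if that color
is $j$. So $x$ lies in at most $N$ pieces, and thus in at most $N$ sets
$W_U$.

\medskip\noindent
{\em The family $\cW$ is a covering with Lebesgue number $R$.}
Let $A\subset X$ be nonempty with $\diam A\le R$, and let $kN+j$,
$0\le j<N$, be the least level of its points. Then $\ell-kN$ takes only
the values $j$, $j+1$ on $A$. For $x,y\in A$ we have
$(x|y)\ge kNR-R/2$, so $\pi(A)$ is $(kN-1)R$-small by \eqref{eq:out}.
By (i), $\pi(A)$ lies in some $V\in\cU_k$, of color $i$ say. Then
$A\subset V^-$ if $j<i$, and $A\subset V^+$ if $j\ge i$.

\medskip\noindent
{\em The mesh is at most $(4N+5)R$.}
Let $x,y\in W_U$ with $U\in\cU_k$. Then $|x|$ and $|y|$ lie between
$kNR$ and $(k+2)NR$, and $\pi x,\pi y\in U$. By (ii) and \eqref{eq:in},
$(x|y)\ge(kN-\frac52)R$, whence
$$|xy|=|x|+|y|-2(x|y)\le(4N+5)R=(4n+13)R.$$

By Lemma~\ref{lem:asdim}, $\asdim X\le N-1=n+1$.\qed

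\begin{rem}\label{rem:cylinder}
Suppose that $\ell(x)=kN+j$ with $0<j<N$, and that $\pi x$ lies in
members $V_1,\dots,V_{n+1}$ of $\cU_k$, numbered by color. The sets
$W_U$ containing $x$ are then those with
$$U\in\{V_1,\dots,V_j,\rho(V_j),\dots,\rho(V_{n+1})\}.$$
This is a simplex of the simplicial mapping cylinder of $\rho$ used in
\cite[Sect.~5.4]{Bu1}, for an ordering of the vertices by color.
\end{rem}

\begin{rem}\label{rem:defs}
A reader who prefers the second or the third definition of $\cdim Z$ in
\cite{Bu1} obtains $(*)$ by the usual barycentric subdivision. Either
definition provides, for all small $\tau$, nonnegative $1$-Lipschitz
functions $q_\alpha$ on $Z$ with $\diam\{q_\alpha>0\}\le\tau$, such that
at each point at most $n+1$ of them are positive and one is at least
$s$, a fixed positive multiple of $\tau$. (They are the truncated
distances to the complements of the members, or the rescaled
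coordinates of the map to a polyhedron.) For a set $S$ of indices with
$1\le|S|\le n+1$, give the color $|S|$ to the open set
$$V_S=\Bigl\{z\in Z:\ \min_{\alpha\in S}q_\alpha(z)>
 \max_{\alpha\notin S}q_\alpha(z)\Bigr\},\qquad\max\emptyset=0.$$
These sets have diameter at most $\tau$, and those of one color are
disjoint. The $n+2$ largest values $q_\alpha(z)$, padded by zeros if
necessary, decrease from at least $s$ to $0$. Two consecutive ones thus
differ by at least $s/(n+1)$, so the open ball of radius $s/(2n+2)$
about $z$ lies in some $V_S$.
\end{rem}

\begin{thebibliography}{BDLM}

\bibitem[BD1]{BD1} G.~Bell and A.~Dranishnikov,
{\em On asymptotic dimension of groups acting on trees},
Geom. Dedicata 103 (2004), 89--101; arXiv:math/0111087.

\bibitem[BD2]{BD2} G.~Bell and A.~Dranishnikov,
{\em A Hurewicz-type theorem for asymptotic dimension and applications
to geometric group theory},
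Trans. Amer. Math. Soc. 358 (2006), 4749--4764.

\bibitem[BoS]{BoS} M.~Bonk and O.~Schramm,
{\em Embeddings of Gromov hyperbolic spaces},
Geom. Funct. Anal. 10 (2000), 266--306.

\bibitem[BDLM]{BDLM} N.~Brodskiy, J.~Dydak, M.~Levin and A.~Mitra,
{\em A Hurewicz theorem for the Assouad--Nagata dimension},
J. London Math. Soc. (2) 77 (2008), 741--756; arXiv:math/0605416.

\bibitem[Bu1]{Bu1} S.~Buyalo,
{\em Asymptotic dimension of a hyperbolic space and capacity dimension
of its boundary at infinity},
St. Petersburg Math. J. 17 (2006), 267--283; arXiv:math/0505427.

\bibitem[Bu2]{Bu2} S.~Buyalo,
{\em Capacity dimension and embedding of hyperbolic spaces into the
product of trees}, arXiv:math/0505429.

\bibitem[Gr]{Gr} M.~Gromov,
{\em Asymptotic invariants of infinite groups},
Geometric group theory, Vol.~2, London Math. Soc. Lecture Note Ser. 182,
Cambridge Univ. Press, 1993.

\bibitem[JL]{JL} M.~J{\o}rgensen and U.~Lang,
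{\em Geodesic spaces of low Nagata dimension}, arXiv:2004.10576.

\bibitem[MT]{MT} V.~Metaftsis and P.~Tselekidis,
{\em On optimal multiplicity constants for asymptotic dimension of
hyperbolic spaces}, arXiv:2612.05506.

\bibitem[Ro]{Ro} J.~Roe,
{\em Hyperbolic groups have finite asymptotic dimension},
Proc. Amer. Math. Soc. 133 (2005), 2489--2490.

\end{thebibliography}

\end{document}
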